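\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[General type for even spin strata]
{General type for minimal even spin strata via a Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bud, Chen and M\"oller states that the even spin component of the
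minimal stratum of Abelian differentials is of general type for $g=31$ and
$g\geq 33$. We give a short proof, which covers $g=27$ and all $g\geq 29$. The
main effective divisor is cut out by a single Wronskian determinant at the zero of
the differential, and its vanishing along the boundary is estimated by counting
linear conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The projectivized minimal stratum $\bP\Omega\cM_{g,1}(2g-2)$ is the moduli space
of smooth pointed complex curves $(X,z)$ of genus $g$ for which $(2g-2)z$ is a
canonical divisor. For $g\geq 4$ it has three connected components \cite{KZ03}.
One consists of the hyperelliptic curves. The other two are called odd and even,
after the parity of $h^0(X,(g-1)z)$.

Strata are uniruled in small genus \cite{Bar18,Bud21}. Chen, Costantini and
M\"oller \cite{CCM24} gave a criterion for a stratum to be of general type and
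verified it for the odd component when $g\geq 13$. Their main effective divisor is
the locus $h^0(X,(g-1)z)\geq 2$. On the even component this inequality holds
everywhere, and Bud, Chen and M\"oller \cite{BCM24} replaced it by
$h^0(X,gz)\geq 3$. Their main theorem is the following statement for $g=31$ and
$g\geq 33$.

\begin{theorem}\label{thm:main}
The coarse moduli space $\bP\Omega\mathrm{M}_{g,1}(2g-2)^{\even}$ is of general
type for $g=27$ and for all $g\geq 29$.
\end{theorem}

\medskip
\paragraph{\textbf{Methods of the proof}}
In \cite{BCM24} the effective class is pulled back from a stratum in genus $g+1$.
This requires a clutching map, the twisted Weierstrass divisors of
\cite[Section~7]{CCM24} and their extension to non-minimal even strata, and an
exact multiplicity computed by limit linear series with multi-vanishing orders.

We need none of these steps. The canonical series has a known vanishing sequence
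$a_1<\dots<a_g$ at a general point of the even component. The determinant of the
Taylor coefficients of orders $a_1,\dots,a_g$ of a basis of differentials is then
a nonzero section of a line bundle on the whole compactified stratum. A lower bound
for its order along the boundary is all that is required, and this comes from one
dimension count (Section~\ref{sec:W}). If $W$ is the resulting effective class, then
subtracting $4W$ from the perturbed canonical class reduces the theorem to a single
inequality (Section~\ref{sec:gentype}): we need a divisor in $\oM_g$ that does not
contain the image of the stratum and has slope
\[
s<\frac{20}{3}-\frac{16}{3g-6}\,.
\]
The Brill--Noether divisor in odd genus and the Gieseker--Petri divisor in even genus
have such slopes. One parameter count shows that neither contains the image of the
stratum (Section~\ref{sec:pencils}).

\medskip
\paragraph{\textbf{Relation to earlier work}}
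As in \cite{BCM24}, we take from the literature the multi-scale compactification,
its canonical class, the general type criterion of \cite{CCM24}, Bullock's generic
vanishing sequence, and classical divisor classes on $\oM_g$. We use no result
proved in \cite{BCM24} or in \cite[Sections~7 and~8]{CCM24}.

The plan of combining a Weierstrass divisor with a divisor of Brill--Noether type
is due to \cite{CCM24}. Our class $W$ is the class found in
\cite[Theorem~5.8]{BCM24}, improved along one boundary divisor. Estimating a
Wronskian by extracting powers of the smoothing parameter is a classical technique,
see \cite{Cuk89}, and filtering the Hodge bundle by vanishing orders at the zeros
goes back to \cite{YZ13} in the setting of Teichm\"uller curves. The use of a curve
of non-compact type in Section~\ref{sec:pencils} is modeled on the treatment of the
Hurwitz divisor in \cite[Lemma~6.8]{CCM24}. In odd genus the conclusion of that
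section is known \cite{Bud21}.

\section{The moduli space of multi-scale differentials}\label{sec:MS}

This section collects the known facts that we use. Assume throughout that
$g\geq 6$. Let $B$ be the even component and let $\oB$ be its compactification by
multi-scale differentials \cite{BCGGM19}. It is a smooth Deligne--Mumford stack
carrying a family of stable pointed curves, and its coarse space $Y$ is projective
\cite[Theorem~1.1]{CCM24}. We identify rational divisor classes on $\oB$ and on $Y$,
and write $A\geq A'$ if $A-A'$ is the class of an effective $\bQ$-divisor. Let $\cH$
be the Hodge bundle, let $\lambda=c_1(\cH)$, and let $\psi$ be the class of the
cotangent line bundle $\mathcal L$ at $z$.

\medskip
\paragraph{\textbf{Boundary divisors}}
The boundary of $\oB$ consists of the horizontal divisor $D_h$ and of reduced,
possibly reducible divisors $D_\Gamma$, indexed by the set $\LG_1$ of two-level
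graphs without horizontal edges. Sums over $\Gamma$ always run over $\LG_1$. Each
edge $e\in E(\Gamma)$ has an enhancement $p_e\geq 1$: the differential has order
$p_e-1$ on the upper branch of the node and order $-p_e-1$ on the lower branch.
Suppressing $\Gamma$ from the notation, we let $v^\top$ be the number of top
vertices and put
\[
\ell=\operatorname{lcm}(p_e),\qquad P=\sum_e p_e,\qquad P_{-1}=\sum_e \frac1{p_e}\,.
\]
Every bottom vertex carries a marked zero. So the bottom level is a single curve
$X^\bot$, of genus $g^\bot$, and it contains $z$. The degree of its differential
and its stability give
\begin{equation}\label{eq:degree}
2g-2-P=2g^\bot-2+|E(\Gamma)|\geq 0 .
\end{equation}
We denote by $\Gamma_0$ the graph with $v^\top=1$, $g^\bot=0$ and two edges of
enhancement $g-1$.

Consider a disc with coordinate $t$ in a chart of $\oB$, transverse to $D_\Gamma$ at
a point with level graph $\Gamma$. By the construction of $\oB$, the family of
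curves over the disc has equation
\begin{equation}\label{eq:node}
x_ey_e=t^{\ell/p_e}
\end{equation}
at the node $e$, where $y_e$ is a coordinate on $X^\bot$. A generator $\omega$ of
the tautological subbundle $\cO(-1)\subset\cH$ is nonzero on each top component and
vanishes to order $\ell$ along $X^\bot$.

\medskip
\paragraph{\textbf{Singularities}}
Set $\rho_e=1/2$ if the edge $e$ is non-separating. For a separating edge set
$\rho_e=4$ if it is the only edge and one of its ends has genus one, and $\rho_e=2$
otherwise. The minimal stratum has no rational tails, so the compensation divisor of
\cite[Section~5]{CCM24} is
\[
D_{\NC}=\sum_\Gamma(\ell R-1)[D_\Gamma],\qquad R=\sum_e\frac{\rho_e}{p_e}\,.
\]

\begin{prop}[{\cite[Proposition~1.3]{CCM24}}]\label{prop:crit}
If $K_Y-D_{\NC}$ is the sum of an ample class and an effective class, then $Y$ is of
general type.
\end{prop}

\medskip
\paragraph{\textbf{The canonical class}}
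Put $\xi=c_1(\cO(-1))$, $\kappa=4g(g-1)/(2g-1)$ and $N^\bot=2g-P-v^\top$. For the
minimal stratum, the formulas of \cite[Section~6, Propositions~6.1 and~6.2]{CCM24},
which build on \cite{CMZ22}, read
\begin{align*}
\xi&=(2g-1)\psi-\sum_\Gamma\ell\,[D_\Gamma],\\
\kappa\,\xi&=12\lambda-[D_h]-\sum_\Gamma\ell\,(\kappa-P+P_{-1})[D_\Gamma],\\
K_Y&=2g\,\xi-[D_h]+\sum_\Gamma(\ell N^\bot-1)[D_\Gamma]-[H].
\end{align*}
Here $H$ is the ramification divisor of $\oB\to Y$. From its description in
\cite[Section~2.3]{CCM24} we only need the following.
\begin{itemize}
\item[(H)] The divisor $H$ is reduced. Each of its components lies in a divisor
$D_\Gamma$ such that every top vertex of $\Gamma$ has either one edge, or two edges
with the same enhancement.
\end{itemize}
Eliminating $\xi$ gives
\begin{align}
4g(g-1)\psi&=12\lambda-[D_h]+\sum_\Gamma\ell\,(P-P_{-1})[D_\Gamma],\label{eq:psi}\\
K_Y-D_{\NC}&=2g(2g-1)\psi-[D_h]-[H]-\sum_\Gamma\ell\,(P+v^\top+R)[D_\Gamma].
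\label{eq:K}
\end{align}

\medskip
\paragraph{\textbf{Pullback divisors}}
We use the same names for the boundary classes $\delta_0$ and
$\delta_{\sep}=\sum_{i\geq1}\delta_i$ of $\oM_g$ and for their pullbacks to $\oB$.
These are (see \eqref{eq:node} and \cite[Section~6]{CCM24})
\begin{equation}\label{eq:delta}
\delta_0=[D_h]+\sum_\Gamma\ \sum_{e\text{ non-sep.}}\frac{\ell}{p_e}[D_\Gamma],
\qquad
\delta_{\sep}=\sum_\Gamma\ \sum_{e\text{ sep.}}\frac{\ell}{p_e}[D_\Gamma].
\end{equation}
For odd $g$, let $\mathfrak D_g\subset\oM_g$ be the Brill--Noether divisor, the
closure of the locus of smooth curves with a $g^1_{(g+1)/2}$. By \cite{HM82} its class
is a positive multiple of
\[
(g+3)\lambda-\frac{g+1}{6}\,\delta_0-\sum_{i\geq1}i(g-i)\,\delta_i .
\]
For even $g=2k-2$, let $\mathfrak D_g$ be the Gieseker--Petri divisor. It is
supported on the closure of the locus of smooth curves with a $g^1_k$ whose Petri map
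is not injective. By \cite[Theorem~2]{EH87} its class is a positive multiple of
\[
(6k^2+k-6)\lambda-k(k-1)\,\delta_0-\sum_{i\geq1}b_i\,\delta_i,
\qquad b_i\geq b_1=(2k-3)(3k-2).
\]
In both cases the coefficient of each $-\delta_i$ with $i\geq1$ is at least four
times that of $-\delta_0$. The ratio of the coefficients of $\lambda$ and $-\delta_0$
is the slope
\begin{equation}\label{eq:slope}
s_g=6+\frac{12}{g+1}\quad(g\text{ odd}),\qquad
s_g=6+\frac{14g+4}{g(g+2)}\quad(g\text{ even}).
\end{equation}

\section{Pencils on a union of two elliptic curves}\label{sec:pencils}

The purpose of this section is to show that $\mathfrak D_g$ pulls back to an
effective divisor.

\begin{prop}\label{prop:pencils}
The image of $\oB$ in $\oM_g$ is not contained in $\mathfrak D_g$. Consequently
$s_g\lambda\geq\delta_0+4\delta_{\sep}$ on $\oB$.
\end{prop}

Let $T$ be the tangent bundle of $\bP^1$. Let $Z\subset\cM_g$ be the locus of curves
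admitting a nonconstant map $f\colon X\to\bP^1$ of degree $d\leq g/2+1$ with
$H^1(X,f^*T)\neq0$. If $d<g/2+1$ the last condition is automatic, because
$h^0(f^*T)\geq3>2d+1-g=\chi(f^*T)$. In particular $Z$ contains the hyperelliptic
curves. A $g^1_k$ that is incomplete or has a base point yields a map of degree less
than $k$. For any other $g^1_k$, the base point free pencil trick identifies the
kernel of the Petri map with the dual of $H^1(X,f^*T)$. Hence $\mathfrak D_g$ is
supported on the closure $\overline Z\subset\oM_g$, for both parities of $g$.

Put $n=g-1$. Fix elliptic curves $C_1$, $C_2$ and distinct points
$z,r_1,\dots,r_n\in C_2$ with $r_1+\dots+r_n\sim nz$. Choose a general point
$\mathbf q=(q_1,\dots,q_n)\in C_1^n$, and let $X_0$ be the stable curve of genus $g$
obtained by gluing $q_i$ to $r_i$ for all $i$.

\begin{lemma}\label{le:count}
Let $f_j\colon C_j\to\bP^1$ be maps of degree $d_j\geq1$ for $j=1,2$, and let $m$ be
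the number of indices $i$ with $f_1(q_i)\neq f_2(r_i)$. Suppose that
$d_1+d_2+m\leq g/2+1$. Then $m=0$ and $d_1+d_2=g/2+1$, and the resulting map
$f_0\colon X_0\to\bP^1$ satisfies $H^1(X_0,f_0^*T)=0$.
\end{lemma}

\begin{proof}
Fix $d_1$, $d_2$ and a set $S$ of $n-m$ indices; there are finitely many choices.
Since $H^1(C_j,f_j^*T)=0$, the maps $f_j$ form a smooth variety of dimension $2d_j$
with tangent space $H^0(C_j,f_j^*T)$. Let $I$ be the variety of all triples
$(f_1,f_2,\mathbf q)$ with $f_1(q_i)=f_2(r_i)$ for $i\in S$. The maps determine these
$q_i$ up to finitely many choices, so
\[
\dim I=2d_1+2d_2+m\leq g+2-m=n+3-m .
\]
The group $\mathrm{PGL}_2$ acts freely on the fibers of $I\to C_1^n$. Thus an
invariant subvariety of dimension less than $n+3$ misses the general fiber. This
forces $m=0$ and $d_1+d_2=g/2+1$.

For a general pair $(f_1,f_2)$ no $f_2(r_i)$ is a branch value of $f_1$, as one sees
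by composing $f_2$ with a M\"obius transformation. So the locus in $I$ where $f_1$
ramifies at some $q_i$ has dimension less than $n+3$ and misses the general fiber.
Outside this locus the $n$ equations of $I$ have independent differentials, since we
can vary the $q_i$. By generic smoothness, over a general $\mathbf q$ they remain
independent when $\mathbf q$ is held fixed. In other words, the difference of
evaluations
\[
H^0(C_1,f_1^*T)\oplus H^0(C_2,f_2^*T)\longrightarrow\bigoplus_{i=1}^nT_{f_1(q_i)}
\]
is surjective. By the normalization sequence its cokernel is $H^1(X_0,f_0^*T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pencils}]
We first show that $X_0\notin\overline Z$. Otherwise there is a smoothing $X_t$ of
$X_0$ over a disc, with a meromorphic function whose restrictions $f_t$, $t\neq0$,
have degree $d\leq g/2+1$ and satisfy $H^1(X_t,f_t^*T)\neq0$. Near a general point of
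$C_1$ write this function as $\sum_k\phi_k(x)t^k$. Subtract the terms preceding the
first nonconstant $\phi_k$ and divide by $t^k$. After this change of coordinate on
$\bP^1$, the limit on $C_1$ is nonconstant.

After a base change, the maps $f_t$ converge to a stable map whose source stabilizes
to $X_0$. Let $f_1,f_2$ be its restrictions to $C_1,C_2$, and define $d_1,d_2,m$ as in
the lemma. If $f_1(q_i)\neq f_2(r_i)$, then $q_i$ and $r_i$ are joined by a rational
chain of positive degree. Hence $d_1+d_2+m\leq d$. If $f_2$ were constant, then $n-m$
of the $q_i$ would lie in one fiber of $f_1$. This gives $g-1\leq d_1+m\leq g/2+1$,
which is false. So Lemma~\ref{le:count} applies, and $d_1+d_2=d$. All other components
of the source are therefore contracted, and by stability there are none. The limit is
thus $f_0\colon X_0\to\bP^1$, and $H^1(X_0,f_0^*T)=0$ contradicts semicontinuity.

It remains to show that $X_0$ lies in the image of $\oB$. Put a nonzero holomorphic
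differential on $C_1$ at the top level, and a differential with divisor
$2nz-2\sum r_i$ on $C_2$ at the bottom level. The global residue condition is the
residue theorem on $C_2$. By \cite{BCGGM18,BCGGM19} we obtain a boundary point of the
minimal stratum, with all $p_e=1$. In the family \eqref{eq:node} substitute $t=u^2$ and
blow up the nodes, with exceptional curves $G_i$. As a section of the relative
dualizing sheaf $\omega_{\mathrm{rel}}$, the differential $\omega$ now has divisor
$2nz+2C_2+\sum G_i$. So $\theta=\cO(nz+C_2)$ satisfies
$\theta^2\cong\omega_{\mathrm{rel}}(-\sum G_i)$ and has degree one on each $G_i$. This
is a family of spin curves, in which the parity of $h^0$ is constant
\cite[Section~6]{Cor89}. Both $\theta|_{C_1}$ and $\theta|_{C_2}=\cO(nz-\sum r_i)$ are
trivial, so $h^0=2$ on the central fiber. The nearby smooth fibers thus have even
parity. They are not hyperelliptic, since $X_0\notin\overline Z$, and hence they lie
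in $B$.
\end{proof}

\section{The Wronskian at the zero}\label{sec:W}

We now construct the main effective class.

\begin{theorem}\label{thm:W}
The following class on $\oB$ is effective:
\[
W=\frac{g(g+3)}2\,\psi-\lambda
-\sum_\Gamma\ell\Bigl(\frac{P-P_{-1}}8+\frac{v^\top+1}2\Bigr)[D_\Gamma]
-\frac14[D_{\Gamma_0}] .
\]
\end{theorem}

\subsection{The determinant}

Bullock \cite[Theorem~2.1]{Bul13} proved that for a general $(X,z)\in B$ the orders
of vanishing of holomorphic differentials at $z$ are
\[
(a_1,\dots,a_g)=(0,1,\dots,g-3,\,g-1,\,2g-2).
\]
Note that $\sum(a_i+1)=g(g+3)/2$. Locally on $\oB$, choose a basis
$\alpha_1,\dots,\alpha_g$ of $\cH$ and a fiber coordinate $x$ centered at $z$. This is
possible at the boundary as well, since $z$ is never a node. Define
\[
w=\det\bigl(\text{coefficient of }x^{a_i}\,dx\text{ in }\alpha_j\bigr)_{i,j}\cdot
\frac{(dx)^{g(g+3)/2}}{\alpha_1\wedge\dots\wedge\alpha_g}\,.
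\]
This expression does not depend on the basis. At a general point of $B$ we may take
$\ord_z\alpha_i=a_i$. The matrix is then triangular, and the numerator is the product
of the leading terms of the $\alpha_i$. These are nonzero elements of
$(T_z^*X)^{\otimes(a_i+1)}$ that do not depend on $x$. By continuity, $w$ is
independent of $x$ everywhere. Thus $w$ is a nonzero regular section of
$\mathcal L^{\otimes g(g+3)/2}\otimes(\det\cH)^{-1}$ on $\oB$. To prove
Theorem~\ref{thm:W} we must bound its order along each component of each $D_\Gamma$
from below.

\subsection{Vanishing along the boundary}

Take a transverse disc as in \eqref{eq:node} through a general point of such a
component, so that the order in question is $\ord_tw$. The germs of sections of $\cH$
over the disc form a free $\bC\{t\}$-module $M$ of rank $g$. For $\alpha\in M$ let
$\nu(\alpha)$ be its order of vanishing along $X^\bot$. Since $z\in X^\bot$, all Taylor
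coefficients of $\alpha$ at $z$ are divisible by $t^{\nu(\alpha)}$. Therefore
\begin{equation}\label{eq:basis}
\ord_tw\geq\nu(\alpha_1)+\dots+\nu(\alpha_g)
\qquad\text{for every basis $\alpha_1,\dots,\alpha_g$ of $M$.}
\end{equation}
Near the node $e$, we expand $\alpha$ in powers of $x_e$ and of $y_e$ and substitute
\eqref{eq:node}. This gives
\begin{equation}\label{eq:laurent}
\alpha=\Bigl(\sum_{j\geq0}c_{e,j}(t)\,t^{j\ell/p_e}\,y_e^{-j}+y_eh_e(t,y_e)\Bigr)
\frac{dy_e}{y_e}\,,
\end{equation}
where $h_e$ is holomorphic and the $c_{e,j}\in\bC\{t\}$ depend linearly on $\alpha$.

For real $s>0$, let $V_s\subset M/tM$ be the image of
$\{\alpha\in M:\nu(\alpha)\geq s\ell\}$.

\begin{lemma}\label{le:dim}
We have
$\displaystyle\dim V_s\geq v^\top+\sum_e\Bigl(\frac{p_e+1}2-\lceil sp_e\rceil\Bigr)$.
\end{lemma}

\begin{proof}
Represent the $A$-cycles of a symplectic basis of $H_1(X^\bot,\mathbb Z)$ by loops
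avoiding the nodes, and transport them to the nearby fibers. Impose the following
$\bC\{t\}$-linear conditions on $\alpha\in M$:
\begin{itemize}
\item[(a)] the periods of $\alpha$ over these $g^\bot$ loops vanish identically in $t$;
\item[(b)] $c_{e,j}=0$ for every edge $e$ and every integer $j$ with $0\leq j<sp_e$.
\end{itemize}
The period of $\alpha$ over the vanishing cycle of $e$ is $2\pi i\,c_{e,0}$. By Stokes'
theorem, the $c_{e,0}$ add up to zero over the edges at each top vertex. So $v^\top$ of
the conditions in (b) are redundant. The solutions form the kernel of a map from $M$ to
a free module, hence a direct summand of $M$. Its rank is at least
\[
g-g^\bot-\sum_e\lceil sp_e\rceil+v^\top .
\]
This is the asserted bound, since $g-g^\bot=\sum_e(p_e+1)/2$ by \eqref{eq:degree}.

It remains to see that each solution $\alpha$ has $\nu(\alpha)\geq s\ell$. Suppose that
$\nu=\nu(\alpha)<s\ell$, and consider the nonzero meromorphic differential
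$\beta=(t^{-\nu}\alpha)|_{X^\bot}$. Its poles can only lie at the nodes. By (b), every
nonzero term of the sum over $j$ in \eqref{eq:laurent} has $j\ell/p_e\geq s\ell>\nu$.
Hence $\beta$ is holomorphic. By (a) its $A$-periods vanish, so $\beta=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Choose a basis of $M/tM$ adapted to the flag
$V_{1/\ell}\supset V_{2/\ell}\supset\dots\supset V_1$. Lift each basis vector to $M$ so
that $\nu\geq k$ whenever the vector lies in $V_{k/\ell}$, for $1\leq k\leq\ell$. The
lifts form a basis of $M$, and \eqref{eq:basis} gives
\[
\ord_tw\geq\sum_{k=1}^{\ell}\dim V_{k/\ell}=\ell\int_0^1\dim V_s\,ds .
\]
For $s\leq1/2$ we apply Lemma~\ref{le:dim}. For $1/2<s\leq1$ we use $\dim V_s\geq1$,
which holds because $\omega\notin tM$ and $\nu(\omega)=\ell$. For an integer $p\geq1$,
\[
\int_0^{1/2}\Bigl(\frac{p+1}2-\lceil sp\rceil\Bigr)ds
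=\frac1p\sum_{j=1}^{\lfloor p/2\rfloor}\Bigl(\frac{p+1}2-j\Bigr)
=\begin{cases}(p-1/p)/8&\text{if $p$ is odd,}\\ p/8&\text{if $p$ is even.}\end{cases}
\]
Summing over the edges, we obtain
\begin{equation}\label{eq:order}
\ord_tw\geq\ell\Bigl(\frac{P-P_{-1}}8+\frac{v^\top+1}2\Bigr).
\end{equation}

Now let $\Gamma=\Gamma_0$ and $p=g-1=\ell$. The right side of \eqref{eq:order} equals
$p+(p^2-1)/4$, and we must gain $1/4$. The elements of $M$ vanishing to order at least
$a_i$ along the section $z$ form a direct summand of rank at least $g+1-i$. So $M$ has a
basis in which $\alpha_i$ vanishes to order at least $a_i$ along $z$. Put
$\nu_i=\nu(\alpha_i)$. By \eqref{eq:laurent}, the nonzero differential
$(t^{-\nu_i}\alpha_i)|_{X^\bot}$ has poles of order at most $\nu_i+1$ at the two nodes.
As $X^\bot$ is rational, $a_i-2(\nu_i+1)\leq-2$, that is, $\nu_i\geq\lceil a_i/2\rceil$.
Since $(a_i)=(0,\dots,p-2,p,2p)$, inequality \eqref{eq:basis} yields
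\[
\ord_tw\geq\Bigl\lfloor\frac{(p-1)^2}4\Bigr\rfloor+\Bigl\lceil\frac p2\Bigr\rceil+p
=\Bigl\lceil\frac{p^2}4\Bigr\rceil+p ,
\]
as required. Subtracting these boundary contributions from the divisor of $w$ leaves an
effective $\bQ$-divisor of class $W$.
\end{proof}

\section{Certifying general type}\label{sec:gentype}

We subtract $4W$ from \eqref{eq:K}. The coefficient of $\psi$ in the difference is
\[
2g(g-4)=\gamma\cdot4g(g-1),\qquad\text{where}\quad
\gamma=\frac{g-4}{2g-2}=\frac12-\frac3{2g-2}\,.
\]
Substituting \eqref{eq:psi}, we find
\begin{equation}\label{eq:main}
\begin{aligned}
K_Y-D_{\NC}-4W={}&(4+12\gamma)\lambda-(1+\gamma)[D_h]\\
&-\sum_\Gamma\ell\Bigl(\bigl(\tfrac12+\gamma\bigr)P_{-1}+R\Bigr)[D_\Gamma]+[F],
\end{aligned}
\end{equation}
where
\[
F=\sum_\Gamma\ell\,\sigma_\Gamma D_\Gamma+D_{\Gamma_0}-H,
\qquad
\sigma_\Gamma=v^\top-1+\frac{3(2g-2-P)}{2g-2}\,.
\]

\begin{lemma}\label{le:F}
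The divisor $F$ is effective.
\end{lemma}

\begin{proof}
All $\sigma_\Gamma$ are nonnegative by \eqref{eq:degree}. Since $H$ is reduced, it
suffices to show that $\ell\sigma_\Gamma\geq1$ for every graph $\Gamma\neq\Gamma_0$ of the
shape described in (H). This is clear if $v^\top\geq2$. If $v^\top=1$, then $\Gamma$ has
one edge or two edges with the same enhancement, so $\ell\geq P/2$. Equality in
\eqref{eq:degree} would force $\Gamma=\Gamma_0$. Hence $1\leq P\leq2g-3$, and
\[
\ell\sigma_\Gamma\geq\frac32\cdot\frac{P(2g-2-P)}{2g-2}
\geq\frac32\cdot\frac{2g-3}{2g-2}>1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An edge $e$ contributes $(\frac12+\gamma+\rho_e)\,\ell/p_e$ to the sum in
\eqref{eq:main}. The factor in parentheses equals $1+\gamma$ if $e$ is non-separating.
If $e$ is separating, it is at most $\frac92+\gamma\leq4(1+\gamma)$, since
$\gamma\geq1/5$. We now apply Theorem~\ref{thm:W}, Lemma~\ref{le:F} and \eqref{eq:delta},
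followed by Proposition~\ref{prop:pencils}:
\begin{align*}
K_Y-D_{\NC}&\geq(4+12\gamma)\lambda-(1+\gamma)(\delta_0+4\delta_{\sep})\\
&\geq\bigl(4+12\gamma-(1+\gamma)s_g\bigr)\lambda .
\end{align*}
The class $\lambda$ is big on $Y$. Indeed, it is the pullback of an ample class on the
Satake compactification of $\mathcal A_g$, and the map from $Y$ is generically finite
onto its image, by Torelli's theorem and because $z$ is a Weierstrass point. A big class
is the sum of an ample and an effective class. By Proposition~\ref{prop:crit}, the
variety $Y$ is therefore of general type as soon as
\begin{equation}\label{eq:final}
s_g<\frac{4+12\gamma}{1+\gamma}=\frac{20}3-\frac{16}{3g-6}\,.
\end{equation}
By \eqref{eq:slope} we have $s_g\leq6+14/(g+1)$ for both parities of $g$. So
\eqref{eq:final} holds for $g\geq29$, where
\[
\frac{14}{g+1}+\frac{16}{3g-6}\leq\frac{14}{30}+\frac{16}{81}=\frac{269}{405}<\frac23\,.
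\]
It also holds for $g=27$, since $\frac{12}{28}+\frac{16}{75}=\frac{337}{525}<\frac23$.
\end{proof}

\begin{rem}
The term $\frac14[D_{\Gamma_0}]$ and the Gieseker--Petri divisor settle two points in
\cite[Section~6]{BCM24}. First, the estimates there assume $P\leq2g-3$. This leaves out
the graphs with a rational bottom vertex and two edges, among them $\Gamma_0$. Second, the
condition along $D_h$ is derived there from the Brill--Noether class and then used in even
genus too, where the divisor at hand is the Hurwitz divisor. Its slope
$2(g+8)(3g-1)/(g^2+4g-2)$ is larger, and in even genus it satisfies \eqref{eq:final} only
for $g\geq40$. For odd $g\geq 27$ and for even $g\geq40$, one may skip
Section~\ref{sec:pencils} and quote \cite[Lemmas~6.7 and~6.8]{CCM24} instead.
\end{rem}

\begin{thebibliography}{BCGGM19}

\bibitem[Bar18]{Bar18}
I.~Barros, \emph{Uniruledness of strata of holomorphic differentials in small genus},
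Adv. Math. 333 (2018), 670--693.

\bibitem[BCGGM18]{BCGGM18}
M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, and M.~M\"oller,
\emph{Compactification of strata of Abelian differentials},
Duke Math. J. 167 (2018), 2347--2416.

\bibitem[BCGGM19]{BCGGM19}
M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, and M.~M\"oller,
\emph{The moduli space of multi-scale differentials}, arXiv:1910.13492.

\bibitem[BCM24]{BCM24}
A.~Bud, D.~Chen, and M.~M\"oller,
\emph{The Kodaira dimension of even spin strata of Abelian differentials},
arXiv:2410.18719.

\bibitem[Bud21]{Bud21}
A.~Bud, \emph{Maximal gonality on strata of differentials and uniruledness of strata in
low genus}, Bull. Lond. Math. Soc. 53 (2021), 1627--1635.

\bibitem[Bul13]{Bul13}
E.~M. Bullock, \emph{Subcanonical points on algebraic curves},
Trans. Amer. Math. Soc. 365 (2013), 99--122; arXiv:1002.2984.

\bibitem[CCM24]{CCM24}
D.~Chen, M.~Costantini, and M.~M\"oller,
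\emph{On the Kodaira dimension of moduli spaces of Abelian differentials},
Camb. J. Math. 12 (2024); arXiv:2204.11943.

\bibitem[CMZ22]{CMZ22}
M.~Costantini, M.~M\"oller, and J.~Zachhuber,
\emph{The Chern classes and the Euler characteristic of the moduli spaces of Abelian
differentials}, Forum Math. Pi 10 (2022), e16.

\bibitem[Cor89]{Cor89}
M.~Cornalba, \emph{Moduli of curves and theta-characteristics}, in: Lectures on Riemann
surfaces (Trieste, 1987), World Scientific, 1989, 560--589.

\bibitem[Cuk89]{Cuk89}
F.~Cukierman, \emph{Families of Weierstrass points}, Duke Math. J. 58 (1989), 317--346.

\bibitem[EH87]{EH87}
D.~Eisenbud and J.~Harris,
\emph{The Kodaira dimension of the moduli space of curves of genus $\geq23$},
Invent. Math. 90 (1987), 359--387.

\bibitem[HM82]{HM82}
J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves},
Invent. Math. 67 (1982), 23--86.

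\bibitem[KZ03]{KZ03}
M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian
differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

\bibitem[YZ13]{YZ13}
F.~Yu and K.~Zuo, \emph{Weierstrass filtration on Teichm\"uller curves and Lyapunov
exponents}, J. Mod. Dyn. 7 (2013), 209--237.

\end{thebibliography}

\end{document}
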